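\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Zakharov--Kuznetsov equation on a layer]{A short proof of global solvability for the three-dimensional Zakharov--Kuznetsov equation on a layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of Faminskii's theorems on global existence, uniqueness and decay of weak solutions to the Dirichlet problem for the three-dimensional Zakharov--Kuznetsov equation in weighted spaces. It rests on one approximating equation, two exact identities and the Sobolev inequality.
\end{abstract}

\maketitle

\section{Introduction. Description of main results}\label{S1}

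The Zakharov--Kuznetsov equation (ZK)
\begin{equation}\label{1.1}
u_t+bu_x+\Delta u_x+uu_x=f(t,x,y,z),
\end{equation}
where $b\in\mathbb R$, $\Delta=\partial_x^2+\Delta^\bot$ and $\Delta^\bot=\partial_y^2+\partial_z^2$, models ion-acoustic waves in a magnetized plasma \cite{ZK}. We study it in $\Pi_T=(0,T)\times\Sigma$, where $\Sigma=\mathbb R\times\Omega$ is the layer over a domain $\Omega\subset\mathbb R^2$, under the conditions
\begin{equation}\label{1.2}
u\big|_{t=0}=u_0,\qquad u\big|_{(0,T)\times\partial\Sigma}=0.
\end{equation}

In the whole space, harmonic analysis gives global well-posedness in $H^1$ \cite{HK}. On a layer one relies instead on the smoothing produced by weights that increase in $x$. This effect was found for the Korteweg--de Vries equation (KdV) in \cite{K,KF} and applied to ZK on a plane strip in \cite{BF}. For problem \eqref{1.1}, \eqref{1.2}, Faminskii \cite{F} obtained global existence and uniqueness for data of any size, and decay for small data. He later treated the half-layer \cite{F24}.

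The proof in \cite{F} begins with six lemmas on the linear equation with viscosity $\delta\Delta u$. It continues with two nonlinear regularizations, one for $L_2$ data and one for $H^1$ data. The energy is estimated twice, without and then with the weight, by means of weighted interpolation inequalities up to second order. We replace all this with the single equation
\begin{equation}\label{1.3}
u_t+bu_x+w_x-hu_{xx}=f,\qquad w=\Delta u+\tfrac12P_h(u^2),
\end{equation}
where $P_h$ is a spectral projection of $\Delta^\bot$. This is a semilinear parabolic system on the line, and it is easy to solve. Both regularizations respect the weighted energy identity, see \eqref{2.4}. In that identity the quartic term and the cubic terms with transverse derivatives are all contained in the square $w^2$, which has the good sign and need not be estimated. What remains is $uu_x^2$. Since $u_x$, unlike $u_y$ and $u_z$, vanishes on $\partial\Sigma$, this term is controlled by the Sobolev inequality in $H_0^1$ and the $L_2$ bound alone. The same projection makes a linear theory unnecessary for uniqueness.

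The ingredients have earlier sources. Larkin \cite{L} used the transverse Galerkin method for the two-dimensional ZK--Burgers equation, which has a fixed viscosity $u_{xx}$, with exponential weights. Writing the energy flux with a complete square is familiar from the theory of KdV solitons, see for example \cite{M}; for localized mass and energy of ZK see \cite{CMPS}. The closing Gronwall arguments of Sections~\ref{S4} and~\ref{S5} are those of \cite{F}, and the decay mechanism comes from \cite{LT}. Our contribution is to combine these ideas so that the rest of the apparatus can be dropped. No result of the papers just cited is used.

The domain $\Omega$ is arbitrary unless we impose the following condition:
\begin{itemize}
\item[(R)] if $v\in H_0^1(\Omega)$ and $\Delta^\bot v\in L_2(\Omega)$, then $v\in H^2(\Omega)$ and\\ $\|v\|_{H^2(\Omega)}\le c\bigl(\|\Delta^\bot v\|_{L_2(\Omega)}+\|v\|_{L_2(\Omega)}\bigr)$.
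\end{itemize}
It holds for bounded domains of class $C^2$ \cite[Theorem 8.12]{GT} and, by expansion in sines, for rectangles. Thus it holds for all domains allowed in \cite{F}.

Function spaces and integrals are taken over $\Sigma$ unless another set is shown. We write $\|\cdot\|$ for the norm of $L_2$, $Dv$ for the spatial gradient, $|D^kv|$ for the Euclidean length of the array of $k$th spatial derivatives, and $x_+=\max(x,0)$. Recall that $H_0^1=L_2(\mathbb R;H_0^1(\Omega))\cap H^1(\mathbb R;L_2(\Omega))$. For a positive function $\psi(x)$ put
\begin{gather*}
L_2^\psi=H^{0,\psi}=\{v:\ v\psi^{1/2}\in L_2\},\qquad H^{1,\psi}=\{v:\ v,|Dv|\in L_2^\psi\},\\
H_0^{1,\psi}=\{v\in H^{1,\psi}:\ v(x,\cdot)\in H_0^1(\Omega)\text{ for a.e. }x\}.
\end{gather*}
A smooth positive function $\psi$ is \emph{admissible} if $|\psi^{(j)}|\le c(j)\psi$ for all $j$. Throughout the paper, $\psi\ge1$ and both $\psi$ and $\psi'$ are admissible. For $k=0,1$ the space $X^{k,\psi}(\Pi_T)$ consists of the functions $u$ such that $u(t,x,\cdot)\in H_0^1(\Omega)$ for a.e. $(t,x)$ and
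\begin{gather*}
u\in C_w([0,T];H^{k,\psi}),\qquad |D^{k+1}u|\in L_2(0,T;L_2^{\psi'}),\\
\sup_{x_0\in\mathbb R}\int_0^T\!\!\int_{x_0}^{x_0+1}\!\!\int_\Omega|D^{k+1}u|^2\,dy\,dz\,dx\,dt<\infty .
\end{gather*}
Here $C_w$ means weak continuity. Weak solutions are understood as in \cite{F}, see Definition~\ref{D3.1}. The main result is Theorem~\ref{T1.2}; the other two come from the same construction.

\begin{theorem}\label{T1.1}
For all $T>0$, $u_0\in L_2^\psi$ and $f\in L_1(0,T;L_2^\psi)$, problem \eqref{1.1}, \eqref{1.2} has a weak solution in $X^{0,\psi}(\Pi_T)$.
\end{theorem}

\begin{theorem}\label{T1.2}
Assume {\rm(R)}. For all $T>0$, $u_0\in H_0^{1,\psi}$ and $f\in L_1(0,T;H_0^{1,\psi})$, problem \eqref{1.1}, \eqref{1.2} has a weak solution in $X^{1,\psi}(\Pi_T)$. If $\psi\ge(1+x_+)^{3/2}$, it is the only weak solution in this space, and even in $L_\infty(0,T;H_0^{1,\psi})$.
\end{theorem}

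Let $\lambda_1$ be the bottom of the spectrum of $-\Delta^\bot$ on $\Omega$ with the Dirichlet condition.

\begin{theorem}\label{T1.3}
Let $f=0$, $b<\lambda_1$ and $\beta=(\lambda_1-b)/2$. There are $\alpha_0,\epsilon_0>0$ with the following property. If $0<\alpha\le\alpha_0$, $\psi=1+e^{2\alpha x}$, $u_0\in L_2^\psi$ and $\|u_0\|\le\epsilon_0$, then some weak solution belongs to $X^{0,\psi}(\Pi_T)$ for every $T$ and satisfies
\[
\|e^{\alpha x}u(t)\|\le e^{-\alpha\beta t}\|e^{\alpha x}u_0\|,\qquad t\ge0.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{F}. Uniqueness is asserted there for $\psi\ge\rho_{3/4}$, where $\rho_{3/4}$ is a particular weight majorizing $(1+x_+)^{3/2}$. Decay is asserted for bounded $\Omega$ when $b\le0$ or the area $|\Omega|$ is small, and then $b<\lambda_1$ by the Friedrichs inequality $\lambda_1\ge c/|\Omega|$.
\end{remark}

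Fix $\eta\in C_0^\infty(\mathbb R)$ equal to $1$ near $0$, and put $\eta_R(x)=\eta(x/R)$ for $R\ge1$. Let $W_K$ be the class of smooth positive functions $\rho(x)$ with
\[
0<\rho'\le K\rho,\qquad |\rho''|+|\rho'''|\le K\rho'.
\]
The weight $\psi$ belongs to some $W_K$. We use Gronwall's lemma in the following form: if $m,r,g\ge0$ and $m$ is absolutely continuous, then
\begin{equation}\label{1.4}
m'+r\le c_1m+gm^{1/2}\ \Longrightarrow\ \sup_{[0,T]}m+\int_0^Tr\,dt\le c\Bigl(m(0)^{1/2}+\int_0^Tg\,dt\Bigr)^2,
\end{equation}
where $c=c(c_1,T)$. Besides the embedding $H_0^1\subset L_4$, we need one interpolation inequality.

\begin{lemma}\label{L1.1}
Let $\rho(x)$, $\omega(x)$ be smooth and positive, $|\omega'|\le K\omega$, $v\in H_0^{1,\omega}\cap L_2^\rho$ and $\delta>0$. Then, for measurable $a$ and with an absolute constant $c_*$,
\begin{equation}\label{1.5}
\int|a|v^2\rho\le\delta\int(|Dv|^2+K^2v^2)\omega+c_*\delta^{-3}\bigl\|a(\rho/\omega)^{3/4}\bigr\|^4\int v^2\rho .
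\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality the left side is at most
\[
\bigl\|a(\rho/\omega)^{3/4}\bigr\|\,\|v\omega^{1/2}\|_{L_6}^{3/2}\,\|v\rho^{1/2}\|^{1/2}.
\]
The Sobolev inequality in $\mathbb R^3$, applied to the extension of $v\omega^{1/2}$ by zero, gives $\|v\omega^{1/2}\|_{L_6}^2\le c\int(|Dv|^2+K^2v^2)\omega$. Young's inequality with exponents $4/3$ and $4$ concludes the proof.
\end{proof}

Section~\ref{S2} treats equation \eqref{1.3}. Existence, uniqueness and decay are proved in Sections~\ref{S3}, \ref{S4} and~\ref{S5}, and Section~\ref{S6} records the case $\Sigma=\mathbb R^3$.

\section{An auxiliary equation}\label{S2}

For $h\in(0,1]$ let $P=P_h$ be the spectral projection of the Dirichlet operator $-\Delta^\bot$ for the interval $[0,1/h]$. For bounded $\Omega$ it projects onto finitely many eigenfunctions. By the spectral theorem, $P_h$ is a contraction in $L_2(\Omega)$ and in $H_0^1(\Omega)$, and it tends strongly to the identity in both spaces as $h\to0$. Acting on functions on $\Sigma$, it commutes with $\partial_x$ and with multiplication by functions of $x$.

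Give $V=PL_2(\Omega)$ the norm of $L_2(\Omega)$. The operator $\Delta^\bot$ is bounded and self-adjoint on $V$, and $V\subset H_0^1(\Omega)\subset L_4(\Omega)$ continuously. Put $Y^k=H^k(\mathbb R;V)$, so that $Y^1\subset H_0^1$. For $v\in Y^0$, $g\in L_2$ and bounded $\rho(x)$,
\begin{equation}\label{2.1}
\int(Pg)v\rho=\int gv\rho .
\end{equation}

Call $u$ \emph{regular} if $u\in C([0,T];Y^4)$ and $u_t\in L_1(0,T;Y^1)$. Let $\rho(x)$ be smooth and bounded together with its first three derivatives. If $v$ is regular and $v_t+bv_x+\Delta v_x=G$, multiplication by $2v\rho$ gives Kato's identity
\begin{equation}\label{2.2}
\frac d{dt}\int v^2\rho+\int(|Dv|^2+2v_x^2)\rho'=\int v^2(b\rho'+\rho''')+2\int Gv\rho ,
\end{equation}
because $2\int\Delta v_x\,v\rho=-2\int Dv_x\cdot D(v\rho)=\int|Dv|^2\rho'-2\int v_{xx}v\rho'$.

In the rest of this section, $u_0\in Y^4$, $f\in L_1(0,T;Y^4)$ and $M\ge\|u_0\|+\|f\|_{L_1(0,T;L_2)}$.

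\begin{lemma}\label{L2.1}
Let $u$ be a regular solution of \eqref{1.3} and let $\rho$ be as above. Put $\omega=\rho'+h\rho$ and $\mathcal E=|Du|^2-u^3/3$. Then
\begin{multline}\label{2.3}
\frac d{dt}\int u^2\rho+\int|Du|^2\rho'+2\int u_x^2\omega\\
=\int u^2(b\rho'+h\rho''+\rho''')+\frac23\int u^3\rho'+2\int fu\rho ,
\end{multline}
\begin{multline}\label{2.4}
\frac d{dt}\int\mathcal E\rho+\int w^2\rho'+2\int(|Du_x|^2-uu_x^2)\omega\\
=\int\mathcal E(b\rho'+h\rho'')+\int u_x^2\rho'''+\int(2Du\cdot Df-u^2f)\rho .
\end{multline}
\end{lemma}

\begin{proof}
Identity \eqref{2.3} is \eqref{2.2} with $G=f+hu_{xx}-P(uu_x)$, where $P$ is removed by \eqref{2.1}.

For $v\in Y^1$ put
\[
\ell(v)=\int(2Du\cdot Dv-u^2v)\rho=-2\int v\,(w\rho+u_x\rho').
\]
The two expressions agree by Green's formula and \eqref{2.1}. The first one shows that
\begin{gather*}
\ell(u_t)=\frac d{dt}\int\mathcal E\rho,\qquad \ell(u_x)=\int\mathcal E_x\rho=-\int\mathcal E\rho',\\
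\ell(u_{xx})=\int\mathcal E\rho''-2\int(|Du_x|^2-uu_x^2)\rho ,
\end{gather*}
the last equality coming from the expansion of $\mathcal E_{xx}$. The second one gives
\begin{align*}
\ell(w_x)&=\int w^2\rho'-2\int(\Delta u_x+uu_x)u_x\rho'\\
&=\int w^2\rho'+2\int(|Du_x|^2-uu_x^2)\rho'-\int u_x^2\rho'''.
\end{align*}
Applying $\ell$ to \eqref{1.3}, we get \eqref{2.4}.
\end{proof}

\begin{lemma}\label{L2.2}
Equation \eqref{1.3} has a unique regular solution with $u(0)=u_0$. It satisfies $\|u(t)\|\le M$ on $[0,T]$.
\end{lemma}

\begin{proof}
Here the constants may depend on $h$. A hat denotes the Fourier transform in $x$. The product $(v,\tilde v)\mapsto P(v\tilde v)$ is bounded on $V$, and $\|\widehat v\|_{L_1(\mathbb R;V)}\le c\|v\|_{Y^1}$. So Young's convolution inequality gives the usual estimate
\begin{equation}\label{2.5}
\|P(v\tilde v)\|_{Y^4}\le c\bigl(\|v\|_{Y^1}\|\tilde v\|_{Y^4}+\|v\|_{Y^4}\|\tilde v\|_{Y^1}\bigr).
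\end{equation}
Let $S(t)$ be the Fourier multiplier $\exp\bigl(it\xi(\xi^2-b-\Delta^\bot)-ht\xi^2\bigr)$. Its symbol has norm at most $e^{-ht\xi^2}$. The problem is equivalent to the equation
\[
u(t)=S(t)u_0+\int_0^tS(t-\tau)f\,d\tau-\tfrac12\mathcal G(Pu^2)(t),\qquad \mathcal Gg(t)=\int_0^tS(t-\tau)g_x\,d\tau,
\]
in $C([0,T];Y^4)$. By the Cauchy--Schwarz inequality in $\tau$, for each $\xi$,
\[
\|\widehat{\mathcal Gg}(t,\xi)\|_V^2\le\frac1{2h}\int_0^t\|\widehat g(\tau,\xi)\|_V^2\,d\tau .
\]
Hence $\mathcal G$ maps $L_2(0,t_0;Y^4)$ into $C([0,t_0];Y^4)$ with norm at most $(2h)^{-1/2}$. By \eqref{2.5} the contraction principle gives a unique solution for a time that depends only on a bound for $\|u_0\|_{Y^4}+\|f\|_{L_1(0,T;Y^4)}$. As long as the solution exists,
\[
\|u(t)\|_{Y^4}^2\le c+c\int_0^t\|u\|_{Y^1}^2\|u\|_{Y^4}^2\,d\tau .
\]
Identity \eqref{2.3} with $\rho=1$ shows that $\|u(t)\|\le M$ and $2h\int_0^t\|u_x\|^2d\tau\le M^2$. Thus $\int_0^t\|u\|_{Y^1}^2d\tau$ is bounded. By Gronwall's lemma so is $\|u(t)\|_{Y^4}$, and the solution extends to $[0,T]$.
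\end{proof}

\begin{lemma}\label{L2.3}
Let $\rho\in W_K$ and $A_k=\|u_0\|_{H^{k,\rho}}+\|f\|_{L_1(0,T;H^{k,\rho})}$. The solution of Lemma~\ref{L2.2} satisfies
\begin{gather}
\sup_{[0,T]}\int u^2\rho+\int_0^T\!\!\int|Du|^2\rho'\le cA_0^2,\label{2.6}\\
\sup_{[0,T]}\int(|Du|^2+u^2)\rho+\int_0^T\!\!\int(w^2+|Du_x|^2)\rho'\le cA_1^2,\label{2.7}
\end{gather}
where $c$ depends only on $b,T,K,M$. If {\rm(R)} holds and $\rho\ge1$, then also
\begin{equation}\label{2.8}
\int_0^T\!\!\int|D^2u|^2\rho'\le c(b,T,K,M,\Omega)\,(A_1^2+A_1^4).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\rho$ is bounded. Indeed, $\rho_n=\rho/(1+\rho/n)$ and $\rho_n'=\rho'/(1+\rho/n)^2$ increase to $\rho$ and $\rho'$. Since $\rho'/(n+\rho)\le K$, two more differentiations show that $\rho_n\in W_{4K+12K^2}$. So \eqref{2.6} and \eqref{2.7} pass from $\rho_n$ to $\rho$ by monotone convergence.

Each weight $\sigma\in\{\rho,\rho',\omega\}$ satisfies $|\sigma'|\le K\sigma$ and $\sigma\le(K+1)\rho$. As $\|u\|\le M$, Lemma~\ref{L1.1} with both weights equal to $\sigma$ gives
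\begin{equation}\label{2.9}
\int|u|v^2\sigma\le\frac12\int|Dv|^2\sigma+c\int v^2\rho,\qquad v\in H_0^1 .
\end{equation}
Take $v=u$, $\sigma=\rho'$. Then \eqref{2.3} yields, for $m=\int u^2\rho$,
\begin{equation}\label{2.10}
m'+\frac12\int|Du|^2\rho'\le cm+2\|f\|_{L_2^\rho}m^{1/2},
\end{equation}
and \eqref{2.6} follows from \eqref{1.4}.

Next let $N=\int(|Du|^2+u^2)\rho$. By \eqref{2.9} with $v=u$, $\sigma=\rho$, we have $\int|\mathcal E|\rho\le cN$, and $E=\int\mathcal E\rho+\mu m$ satisfies $N/2\le E\le cN$ for a large constant $\mu=\mu(K,M)$. By \eqref{2.9} with $v=u_x$, $\sigma=\omega$,
\[
2\int(|Du_x|^2-uu_x^2)\omega\ge\int|Du_x|^2\rho'-cN .
\]
Also $\int u^2|f|\rho\le M\|u\rho^{1/2}\|_{L_4}\|f\rho^{1/2}\|_{L_4}\le cN^{1/2}\|f\|_{H^{1,\rho}}$. Adding $\mu$ times \eqref{2.10} to \eqref{2.4}, we find
\[
E'+\int(w^2+|Du_x|^2)\rho'\le cE+c\|f\|_{H^{1,\rho}}E^{1/2},
\]
and \eqref{2.7} follows from \eqref{1.4}.

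Finally, $\Delta^\bot u=w-u_{xx}-\frac12P(u^2)$. For $\rho\ge1$, bounded or not,
\[
\int(Pu^2)^2\rho'\le K\|u\rho^{1/2}\|_{L_4}^4\le cN^2 .
\]
So \eqref{2.8} results from \eqref{2.7} and (R), applied for each $(t,x)$.
\end{proof}

\section{Existence of weak solutions}\label{S3}

\begin{definition}\label{D3.1}
A \emph{test function} is a function $\varphi$ such that $\varphi|_{t=T}=0$, $\varphi(t,x,\cdot)\in H_0^1(\Omega)$ for a.e. $(t,x)$ and, for all $j\ge0$ and $i\le2$,
\[
\partial_x^j\varphi\in C([0,T];L_2^{1/\psi'}),\qquad \partial_x^j\varphi_t,\ |D^i\partial_x^j\varphi|\in L_2(0,T;L_2^{1/\psi'}).
\]
A function $u\in L_2(0,T;L_2^\psi)$ is a \emph{weak solution} of \eqref{1.1}, \eqref{1.2} if, for every test function, $u^2\varphi_x\in L_1(\Pi_T)$ and
\begin{equation}\label{3.1}
\int_0^T\!\!\int\bigl[u(\varphi_t+b\varphi_x+\Delta\varphi_x)+\tfrac12u^2\varphi_x+f\varphi\bigr]+\int u_0\varphi\big|_{t=0}=0 .
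\end{equation}
\end{definition}

The quadratic term is handled by the inequality
\begin{equation}\label{3.2}
\int u^2|g|\le\|u\|\,\|u(\psi')^{1/2}\|_{L_4}\|g(\psi')^{-1/2}\|_{L_4}\le c\|u\|\,\|u\|_{H^{1,\psi'}}\|g\|_{H^{1,1/\psi'}},
\end{equation}
valid for $u\in L_2\cap H_0^{1,\psi'}$ and $g\in H_0^{1,1/\psi'}$.

Let $J_h$ be a standard even mollifier in $x$ with kernel supported in $[-h,h]$, and let $Q_h=P_hJ_h$. This operator is self-adjoint in $L_2$ and maps $L_2$ boundedly into every $Y^k$. In $L_2$ and in $H_0^1$ it is a contraction and tends strongly to the identity. For $\rho\in W_K$ we have $\rho(x+s)\le e^{K|s|}\rho(x)$, so the norm of $Q_h$ in $L_2^\rho$ and in $H_0^{1,\rho}$ is at most $e^{Kh}$.

\begin{proof}[Proof of Theorem~\ref{T1.1} and of existence in Theorem~\ref{T1.2}]
Let $k=0$ in the first case and $k=1$ in the second. Let $u_h$ be the solution of Lemma~\ref{L2.2} with the data $Q_hu_0$, $Q_hf$. Apply Lemma~\ref{L2.3} with $\rho=\psi$ and with
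\[
\rho=2+\tanh(x-x_0)\in W_6,\qquad 1\le\rho\le3\psi .
\]
It shows that all the norms in the definition of $X^{k,\psi}(\Pi_T)$, as well as the norm in $L_2(0,T;H_0^{1,\psi'})$, are bounded on $u_h$ uniformly in $h$.

For $\zeta\in C_0^\infty(\Sigma)$, equation \eqref{1.3} and inequality \eqref{3.2} with $g=P_h\zeta_x$ give
\[
\Bigl|\frac d{dt}\int u_h\zeta\Bigr|\le c(\zeta)\bigl(1+\|u_h\|_{H^{1,\psi'}}+\|f\|\bigr).
\]
So the functions $t\mapsto\int u_h\zeta$ are equicontinuous. By the Arzel\`a--Ascoli theorem and a diagonal argument, there are a sequence $h\to0$ and $u\in C_w([0,T];L_2)$ such that $u_h(t)\rightharpoonup u(t)$ in $L_2$ for every $t$. The uniform bounds pass to the weak limit. Hence $u\in L_2(0,T;H_0^{1,\psi'})$ and $u\in X^{k,\psi}(\Pi_T)$; weak continuity in $H^{k,\psi}$ follows from weak continuity in $L_2$ and boundedness in $H^{k,\psi}$.

By Rellich's theorem, $\zeta(u_h-u)\to0$ in $H^{-1}$ for each $t$. By dominated convergence this also holds in $L_2(0,T;H^{-1})$. Since $\zeta(u_h-u)$ is bounded in $L_2(0,T;H_0^1)$, it tends to zero in $L_2(\Pi_T)$. Therefore
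\begin{equation}\label{3.3}
\int_0^T\!\!\int u_h^2g\to\int_0^T\!\!\int u^2g
\end{equation}
for $g\in C_0^\infty(\Pi_T)$. By \eqref{3.2} these functionals are uniformly bounded on the space $Z=L_2(0,T;H_0^{1,1/\psi'})$, so by density \eqref{3.3} holds for all $g\in Z$.

Let $\varphi$ be a test function with bounded support in $x$. From \eqref{1.3},
\[
\int_0^T\!\!\int\bigl[u_h(\varphi_t+b\varphi_x+\Delta\varphi_x+h\varphi_{xx})+\tfrac12u_h^2P_h\varphi_x+\varphi\,Q_hf\bigr]+\int Q_hu_0\,\varphi\big|_{t=0}=0 .
\]
Since $P_h\varphi_x\to\varphi_x$ in $Z$, the limit $h\to0$ gives \eqref{3.1}. For a general test function, apply this to $\varphi\eta_R$ and let $R\to\infty$. Dominated convergence applies because $\psi'\le K\psi$ and, by \eqref{3.2}, $u^2(|\varphi|+|\varphi_x|)\in L_1(\Pi_T)$.
\end{proof}

\section{Continuous dependence of weak solutions}\label{S4}

\begin{theorem}\label{T4.1}
Assume {\rm(R)} and $\psi\ge(1+x_+)^{3/2}$. Let $u,\tilde u\in L_\infty(0,T;H_0^{1,\psi})$ be weak solutions with data $u_0,\tilde u_0\in L_2^\psi$ and $f,\tilde f\in L_1(0,T;L_2^\psi)$. Let $\rho\in W_K$ satisfy $\rho\le K\psi$ and $\rho\le K(1+x_+)\rho'$. Then
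\[
\|u-\tilde u\|_{L_\infty(0,T;L_2^\rho)}+\bigl\||D(u-\tilde u)|\bigr\|_{L_2(0,T;L_2^{\rho'})}
\le c\bigl(\|u_0-\tilde u_0\|_{L_2^\rho}+\|f-\tilde f\|_{L_1(0,T;L_2^\rho)}\bigr).
\]
The constant depends only on $b,T,K$ and the norms of the two solutions in\linebreak $L_\infty(0,T;H^{1,(1+x_+)^{3/2}})$.
\end{theorem}

The weight $\rho=\ln(1+e^x)$ satisfies these conditions with $K=2$. Since $X^{1,\psi}(\Pi_T)\subset L_\infty(0,T;H_0^{1,\psi})$, the uniqueness part of Theorem~\ref{T1.2} follows.

\begin{proof}
Put $v=u-\tilde u$, $v_0=u_0-\tilde u_0$, $F=f-\tilde f$ and $a=(u+\tilde u)/2$. Then $av\in L_\infty(0,T;L_2)$. Let $\zeta\in C_0^\infty(\Sigma)$, and let $\theta(t)$ be smooth with $\theta(T)=0$. By (R), $\theta Q_h\zeta$ is a test function. Substituting it into \eqref{3.1} for $u$ and for $\tilde u$, we see that $v_h=Q_hv$ is regular and
\[
v_{ht}+bv_{hx}+\Delta v_{hx}=Q_hF-\bigl(Q_h(av)\bigr)_x,\qquad v_h(0)=Q_hv_0 .
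\]
Write \eqref{2.2} for $v_h$ with the weight $\sigma=\rho\eta_R$, integrate in time and let $h\to0$. For a.e. $t$, $Q_hv\to v$ in $H_0^1$, while $Q_h(av)\to av$ and $Q_hF\to F$ in $L_2$. As $Q_h$ is a contraction, dominated convergence applies. Using $2\int av(v\sigma)_x=\int(a\sigma'-a_x\sigma)v^2$, we obtain for a.e. $t$
\begin{multline*}
\int v^2(t)\sigma+\int_0^t\!\!\int(|Dv|^2+2v_x^2)\sigma'\\
=\int v_0^2\sigma+\int_0^t\!\!\int\bigl[v^2(b\sigma'+\sigma''')+(a\sigma'-a_x\sigma)v^2+2Fv\sigma\bigr].
\end{multline*}
We have $|\sigma^{(j)}|\le c\psi$ for $j\le3$, uniformly in $R$, and $v\psi^{1/2}\in L_\infty(0,T;L_4)$. So we may let $R\to\infty$ and replace $\sigma$ with $\rho$.

Now $|a\rho'-a_x\rho|\le(K|a|+|a_x|)\rho$ and
\[
\bigl\|(K|a|+|a_x|)(\rho/\rho')^{3/4}\bigr\|^2\le c\int(a^2+a_x^2)(1+x_+)^{3/2}\le c .
\]
Lemma~\ref{L1.1} with $\omega=\rho'$ and $\delta=1/2$ gives, for $m=\int v^2\rho$,
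\[
m'+\frac12\int|Dv|^2\rho'\le cm+2\|F\|_{L_2^\rho}m^{1/2}.
\]
It remains to apply \eqref{1.4}.
\end{proof}

\section{Large-time decay of solutions}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T1.3}]
Choose $\delta\in(0,1)$, and then $\alpha_0$ and $\epsilon_0$, so small that
\[
\delta\lambda_1+2\alpha_0+8\alpha_0^2+c_*\delta^{-3}\epsilon_0^4\le\beta .
\]
The functions $u_h$ of Section~\ref{S3} exist for all $t\ge0$, and $\|u_h(t)\|\le\epsilon_0$. Let $\rho=e^{2\alpha x}$ and $m=\int u_h^2\rho$. By \eqref{2.6} and \eqref{1.5}, the function $(u_h^2+|Du_h|^2+|u_h|^3)\rho$ is integrable on each $\Pi_T$. Hence \eqref{2.3}, integrated in time, passes from $\rho\eta_R$ to $\rho$, and
\[
\frac{m'}{2\alpha}\le-\int|Du_h|^2\rho+(b+2\alpha+4\alpha^2)m+\int|u_h|^3\rho .
\]
Estimate the last term by \eqref{1.5} with $\omega=\rho$, $K=2\alpha$, and use $\int|Du_h|^2\rho\ge\lambda_1m$. This gives
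\[
\frac{m'}{2\alpha}\le\bigl(b-(1-\delta)\lambda_1+2\alpha+8\alpha^2+c_*\delta^{-3}\epsilon_0^4\bigr)m\le-\beta m .
\]
Thus $\|e^{\alpha x}u_h(t)\|\le e^{-\alpha\beta t}e^{\alpha h}\|e^{\alpha x}u_0\|$. Choose the sequence $h\to0$ of Section~\ref{S3} diagonally for $T=1,2,\dots$. The required inequality then follows for every $t$ by weak lower semicontinuity.
\end{proof}

\section{The initial value problem}\label{S6}

Boundedness of $\Omega$ was never used. For $\Omega=\mathbb R^2$ we have $H_0^1=H^1(\mathbb R^3)$, and (R) holds by Plancherel's theorem. So Theorems~\ref{T1.1} and~\ref{T1.2} also contain the results of \cite[Theorems 6.1, 6.2]{F} on the initial value problem.

\end{document}
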